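\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\Co}{\mathscr C}
\newcommand{\Se}{\mathcal S}
\newcommand{\V}{\mathcal V}
\newcommand{\Oh}{\mathcal O}
\newcommand{\Mf}{\mathfrak M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\rank}{rank}

\title{Sharp Regularity in Nirenberg's Complex Frobenius Theorem\\ by Orthogonal Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yao proved that a complex Frobenius structure of H\"older--Zygmund class $\Co^\alpha$, $\alpha>1$, is straightened by a $\Co^\alpha$ chart, that the coordinate vector fields spanning it can be taken in $\Co^{\alpha-\eps}$ for all $\eps>0$, and that both statements are optimal. We give a short proof. After flattening the real leaves, we obtain the complex coordinates as weighted Bergman projections of linear functions. Their regularity across the leaves comes from taking finite differences in the identity $P=P^2$. No nonlinear elliptic equation, analyticity theorem, bi-parameter paraproduct or Nash--Moser iteration is needed. Optimality is shown by examples in closed form.
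\end{abstract}

{\small\tableofcontents}

\section{Introduction}

We write $\Co^\alpha$ for the H\"older--Zygmund class of order $\alpha>0$, recalled in Section \ref{S:Hold}, and put $\Co^{\alpha-}=\bigcap_{0<\gamma<\alpha}\Co^\gamma$ and $\Co^\infty=C^\infty$.

Let $\Mf$ be a manifold and $\alpha>1$. A subbundle of $\C T\Mf$ is $\Co^\alpha$ if it has local bases of class $\Co^\alpha$. It is \textbf{involutive} if it contains the bracket of any two of its $C^1$ sections. A \textbf{$\Co^\alpha$ complex Frobenius structure} is an involutive $\Co^\alpha$ subbundle $\Se$ for which $\Se+\bar\Se$ is an involutive subbundle too. Throughout,
\[
r=\rank(\Se\cap\bar\Se),\qquad r+m=\rank\Se,\qquad r+2m+q=\dim\Mf .
\]
We say that a $C^1$ chart $F=(F',F'',F'''):U\to\R^r_t\times\C^m_z\times\R^q_s$ \textbf{represents} $\Se$ if the vector fields $F^*\partial_{t^1},\dots,F^*\partial_{t^r},F^*\partial_{z^1},\dots,F^*\partial_{z^m}$ span $\Se|_U$. Nirenberg \cite{Ni} proved that a smooth complex Frobenius structure is represented near each point by a smooth chart. The cases $m=0$ and $r=q=0$ are the theorems of Frobenius and of Newlander--Nirenberg.

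\subsection{The main results}

Our purpose is to give a simple proof of the sharp finite-regularity form of Nirenberg's theorem, which is due to Yao \cite[Theorem 1.1]{Yao}.

\begin{thm}\label{T:main}
Let $1<\alpha<\infty$ and let $\Se$ be a $\Co^\alpha$ complex Frobenius structure on a smooth manifold. Near each point, $\Se$ is represented by a $\Co^\alpha$ chart $F$ such that $F'\in\Co^\infty$ and all the vector fields $F^*\partial_{t^j}$, $F^*\partial_{z^k}$ are $\Co^{\alpha-}$.
\end{thm}

The real coordinate vector fields of the same chart lose nothing.

\begin{thm}\label{T:t}
If in addition $\Se\cap\bar\Se$ is $\Co^\gamma$, with $\gamma\ge\alpha$, then $F^*\partial_{t^1},\dots,F^*\partial_{t^r}\in\Co^\gamma$.
\end{thm}

For $\gamma\ge\alpha+1$ this is \cite[Theorem 1.2]{Yao}. The remaining range was left open in \cite[Section 7]{Yao}, but the whole statement turns out to be a formal consequence of the smoothness of $F'$. Theorem \ref{T:full} below contains both theorems, together with the estimates for $F^{-1}$.

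We also reprove optimality \cite[Theorem 1.3 and Section 7]{Yao}.

\begin{thm}\label{T:sharp}
Let $1<\alpha<\infty$.
\begin{enumerate}[label=(\roman*),nosep]
\item There is a $\Co^\alpha$ complex Frobenius structure on $\R^2$, with $(r,m,q)=(1,0,1)$, such that every $C^1$ chart representing it near $0$ has $F'''\notin\Co^{\alpha+\eps}$ for all $\eps>0$.
\item There is one on $\R^3$, with $(r,m,q)=(0,1,1)$, such that every $C^1$ chart representing it near $0$ has $F^*\partial_z\notin\Co^\alpha$, and $F''\notin\Co^{\alpha+\eps}$ for all $\eps>0$.
\end{enumerate}
\end{thm}

\subsection{Historical remarks}

Nonsmooth families of complex structures go back to Nijenhuis and Woolf \cite{NW}, and rough complex Frobenius structures to Hill and Taylor \cite{HT}. For noninteger $\alpha$, Gong \cite{Go} obtained a $\Co^{\alpha-}$ chart by Nash--Moser iteration. When $q=0$ the chart gains a derivative, as shown by Malgrange \cite{Ma} for $r=0$ and by Street \cite{StE} in general.

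The only earlier proof of Theorem \ref{T:main} that we know is Yao's \cite{Yao,YaoT}. It carries a parameter through Malgrange's three steps: solving a nonlinear elliptic system, proving that the transformed structure is analytic, and applying the holomorphic Frobenius theorem. This takes product and composition estimates in bi-parameter spaces of negative order, and a holomorphic extension of an inverse Laplacian. We keep Yao's reduction to a family of elliptic structures and replace these three steps.

Our tools come from $L^2$ theory. Kohn \cite{Ko} and H\"ormander \cite{HoF}, \cite[Section 5.7]{Ho} used it to integrate smooth structures; see also \cite{JYY}. Proposition \ref{P:Hor} adapts H\"ormander's method of three weights \cite[Chapter IV]{Ho} to $C^1$ coefficients, retaining a term of Donnelly--Fefferman type \cite{DF}. The change of weight in Proposition \ref{P:proj} is the argument of Berndtsson and Charpentier \cite{BC}. Related estimates have been applied to Bergman kernels with varying weight or domain in \cite{Ch,MX}. Differentiating $P=P^2$ is a standard device of perturbation theory \cite{Ka}. What we add is Proposition \ref{P:diff}, which combines these ideas to control differences of every order of the projection by \emph{sup norms} of differences of the coefficients.

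\subsection{Idea of the proof}

The real Frobenius theorem turns $\Se$ into commuting vector fields $D_s=(L_1,\dots,L_{r+m})$ on the unit ball of $\R^r_\tau\times\C^m_w$. They depend on a parameter $s$ and are close to $(\partial_\tau,\sqrt2\,\partial_w)$. We need a solution of $D_sf=0$ close to $\bar w$, and we take the nearest one:
\[
f(\cdot,s)=P_s\bar w,\qquad P_s=\text{the orthogonal projection onto $\ker D_s$ in }L^2\big((1-|x|^2)^Mdx\big).
\]
Here $x=(\tau,w)$ and $M$ is large. H\"ormander's method bounds $u-P_su$ by $D_su$, so $f$ is close to $\bar w$.

Let $\dot P$ be a derivative in $s$. Formally, $DP=0$ gives $D\dot P=-\dot DP$, so the same bound controls $(1-P)\dot P$. And $P=P^2=P^*$ says that $\dot P$ is the sum of $(1-P)\dot P$ and its adjoint. We run this argument with finite differences. Each difference costs one power of the weight, which is harmless in the interior.

Interior estimates then show that $s\mapsto f(\cdot,s)$ is $\Co^\alpha$ with values in $W^{1,p}_{\rm loc}$ for every $p<\infty$. One exponent $p>r+2m$ gives $f\in\Co^\alpha$, and letting $p\to\infty$ gives $\nabla_xf\in\Co^{\alpha-}$.

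\subsection{Notation and organization}

The unit ball of $\R^n$ is $\B^n$, and $A\lesssim B$ means $A\le CB$. We write $\Delta_hu(x)=u(x+h)-u(x)$ and $\theta_+=\max(\theta,0)$. Function spaces have the same names for scalar and vector valued functions.

Sections \ref{S:Hold} and \ref{S:Fro} collect the calculus we need. Section \ref{S:PDE} treats a single elliptic structure and Section \ref{S:Key} treats a family. Theorems \ref{T:main} and \ref{T:t} are proved in Section \ref{S:Pf}, and Theorem \ref{T:sharp} in Section \ref{S:Sharp}. Besides Sobolev embeddings and Hilbert space theory, we quote only Lemma \ref{L:Z}, the $C^1$ real Frobenius theorem, Mikhlin's multiplier theorem and Friedrichs' lemma. Each is stated where it is used.

\section{The H\"older--Zygmund Classes}\label{S:Hold}

Let $\gamma>0$ and fix an integer $K>\gamma$. For a ball $B$, or for $B=\R^n$, the space $\Co^\gamma(B)$ consists of the continuous functions with
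\[
\|u\|_{\Co^\gamma(B)}=\sup_B|u|+\sup_{x,\,x+Kh\in B,\ h\ne0}|h|^{-\gamma}|\Delta_h^Ku(x)|<\infty .
\]
When no norm is mentioned, regularity is meant locally. A continuous function of two groups of variables is $\Co^{\gamma_1,\gamma_2}$ if it is $\Co^{\gamma_j}$ in the $j$-th group, with bounds locally uniform in the other group. The classes $\Co^{\gamma_1,\gamma_2-}$ and $\Co^{\gamma_1,\gamma_2,\gamma_3}$ are defined likewise.

The following facts are classical. See \cite[Sections 2.5.7, 2.5.12, 2.5.13, 2.8.3 and 3.4.2]{Tr} for (i)--(iii), and \cite[Lemmas 5.8 and 5.9]{StC} for (iv).

\begin{lem}\label{L:Z}
\begin{enumerate}[label=(\roman*),nosep]
\item Different $K>\gamma$ give equivalent norms, and the spaces decrease as $\gamma$ grows. Also $u\in\Co^{\gamma+1}$ if and only if $u,\nabla u\in\Co^\gamma$, with equivalence of norms.
\item $\|uv\|_{\Co^\gamma}\lesssim\|u\|_{\Co^\gamma}\|v\|_{\Co^\gamma}$.
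\item $\Co^{\gamma,\gamma}=\Co^\gamma$.
\item Let $\Psi\in\Co^{\gamma'}$ with $\gamma'>1$. If $u\in\Co^\gamma$ and $\gamma\le\gamma'$, then $u\circ\Psi\in\Co^\gamma$, with norm bounded in terms of the norms of $u$ and $\Psi$. If $\Psi$ is a $C^1$ diffeomorphism, then $\Psi^{-1}\in\Co^{\gamma'}$.
\end{enumerate}
\end{lem}

By (ii), (iv) and Cramer's rule, inversion of matrices preserves $\Co^\gamma$ for $\gamma>1$. We record three more elementary facts. First, induction on $k$ gives the Leibniz rule
\begin{equation}\label{E:Leib}
\Delta_h^k(uv)(s)=\sum_{j=0}^k\binom kj\,\Delta_h^ju(s)\,\Delta_h^{k-j}v(s+jh).
\end{equation}
It keeps the order of the factors, so it holds for operator valued functions. Second, if $K>\beta$ then
\begin{equation}\label{E:eta}
|\Delta_h^ku|\lesssim\|u\|_{\Co^\beta}\,|h|^{\beta k/K},\qquad 1\le k\le K,
\end{equation}
because $\Co^\beta\subset\Co^{\beta k/K}$ and $\beta k/K<k$. Third, if $u$ is $\Co^\alpha$ near $x_0$ and $\alpha>1$, then
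\begin{equation}\label{E:scale}
\|u(x_0+\eps\,\cdot)-u(x_0)\|_{\Co^\alpha(2\B^n)}=O(\eps)\quad\text{as }\eps\to0 .
\end{equation}

\section{Vector Fields and the Real Frobenius Theorem}\label{S:Fro}

\begin{lem}[Dual bases]\label{L:basis}
Let $\V$ be a $\Co^\gamma$ complex tangent subbundle near the origin of a Euclidean space, $\gamma>1$. Let $u^1,\dots,u^k$ be complex valued linear functions whose differentials restrict to a basis of $\V_0^*$. Near $0$ there is a unique basis $V_1,\dots,V_k$ of $\V$ with $V_ju^i=\delta_{ij}$, and it is $\Co^\gamma$. The $V_j$ commute if $\V$ is involutive. They are real if $\V=\bar\V$ and the $u^i$ are real.
\end{lem}

\begin{proof}
Multiply any $\Co^\gamma$ basis $(W_j)$ by the inverse of the matrix $(W_ju^i)$. A vector of $\V$ that annihilates all the $u^i$ is zero. This gives uniqueness, and it applies to $[V_j,V_l]$ and to $V_j-\bar V_j$ under the respective hypotheses.
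\end{proof}

\begin{prop}\label{P:Fro}
Let $1<\beta\le\infty$, and let $X_j=\partial_{x^j}+b_j(x,y)\cdot\partial_y$, $1\le j\le n$, be commuting real $\Co^\beta$ vector fields near $0\in\R^n_x\times\R^q_y$. There is a $\Co^\beta$ local diffeomorphism $\Psi(x,s)=(x,\psi(x,s))$ with $\psi(0,s)=s$ and $\partial_{x^j}\Psi=X_j\circ\Psi\in\Co^\beta$.
\end{prop}

\begin{proof}
For commuting $C^1$ fields of this form, the classical Frobenius theorem \cite[Chapter VI]{Ha} provides a $C^1$ solution of $\partial_{x^j}\psi=b_j(x,\psi)$, $\psi(0,s)=s$, on a ball about $0$. The curve $\theta\mapsto\psi(\theta x,s)$ solves an ordinary differential equation with initial value $s$. Solving its variational equation by iteration gives
\[
\partial_s\psi=I+\sum_{k\ge1}\int_{1>\theta_1>\dots>\theta_k>0}A_{\theta_1}\cdots A_{\theta_k}\,d\theta,\qquad
A_\theta(x,s)=\sum_jx^j\,(\partial_yb_j)(\Psi(\theta x,s)).
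\]
Suppose that $b\circ\Psi$ and $(\partial_yb)\circ\Psi$ are $\Co^\gamma$. Then the $A_\theta$ are bounded in $\Co^\gamma$ on each smaller concentric ball, and the $k$-th term has norm at most $C^k/k!$. Hence $\nabla\psi\in\Co^\gamma$ and $\Psi\in\Co^{\gamma+1}$.

The supposition holds for $\gamma=\min(\frac12,\beta-1)$ because $\Psi$ is $C^1$. By Lemma \ref{L:Z}(iv) it passes from $\gamma$ to $\min(\gamma+1,\beta-1)$. So $\Psi$ and $X_j\circ\Psi$ are $\Co^\beta$. Finally, $d\Psi(0)$ is triangular with identity diagonal, so it is invertible.
\end{proof}

\section{Some Linear Estimates}\label{S:PDE}

Put $n=r+2m$ and $\ell=r+m$, and write $x=(\tau,w)\in\R^r\times\C^m=\R^n$. Let $c^0$ be the constant $\ell\times n$ matrix with $c^0\nabla=(\partial_\tau,\sqrt2\,\partial_w)$. Its rows are orthonormal in $\C^n$, and $|c^0\xi|^2\ge\frac12|\xi|^2$ for $\xi\in\R^n$. Fix $1<\alpha<\infty$. In this section we consider vector fields on $\B^n$ satisfying
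\begin{equation}\label{E:D}
D=(L_1,\dots,L_\ell)=c\nabla,\qquad c=c^0+a,\qquad\|a\|_{\Co^\alpha(\B^n)}\le\delta,\qquad[L_j,L_k]=0 .
\end{equation}
Thus $|a|+|\nabla a|\lesssim\delta$. All constants are independent of $a$ and of the small number $\delta$. For small $\delta$ we have, using Plancherel's theorem for $c^0\nabla$,
\begin{equation}\label{E:ell}
|c(x)\xi|\ge\tfrac12|\xi|,\qquad\|\nabla\phi\|_{L^2}\le2\|D\phi\|_{L^2}\quad\text{for }\phi\in C_c^\infty(\B^n).
\end{equation}
Put $d_j=\sum_i\partial_ic_{ji}=O(\delta)$. For $u\in L^2_{\rm loc}$, $L_ju$ means the distribution $\sum_i\partial_i(c_{ji}u)-d_ju$.

\subsection{Interior regularity}

The next lemma is the usual $L^p$ and Schauder estimate. We recall the proof to make clear that integer exponents are allowed.

\begin{lem}\label{L:int}
Let $X$ be $L^p$ with $2\le p<\infty$, or $\Co^\gamma$ with $0<\gamma\le\alpha$. Let $B'\Subset B''\Subset\B^n$ be balls. If $u\in W^{1,2}(B'')$ and $Du\in X(B'')$, then
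\[
\|u\|_{X(B')}+\|\nabla u\|_{X(B')}\lesssim\|Du\|_{X(B'')}+\|u\|_{L^2(B'')} .
\]
\end{lem}

\begin{proof}
Assume first that $u\in X(B'')$, and fix $x_0\in\overline{B'}$. Let $R$ be the Fourier multiplier with symbol $\xi\,(c(x_0)\xi)^*/|c(x_0)\xi|^2$, so that $R\,c(x_0)\nabla=\nabla$. By Mikhlin's theorem, a symbol that is smooth off the origin and homogeneous of degree $0$ acts boundedly on $L^p(\R^n)$, and its high frequency part acts boundedly on $\Co^\gamma(\R^n)$; see \cite[Chapter IV]{Ste} and \cite[Section 2.3.7]{Tr}. The low frequency part maps $L^2$ into $\Co^\gamma$. So $R$ is bounded on $L^2$ and on $L^2\cap X$, uniformly by \eqref{E:ell}.

Take $\chi,\chi'\in C_c^\infty(2\B^n)$ with $\chi=1$ on $\B^n$ and $\chi'=1$ on the support of $\chi$. For small $\eps$ put $v=\chi\,u(x_0+\eps\,\cdot)$ and $e=\chi'\,(c(x_0+\eps\,\cdot)-c(x_0))$. Then
\[
(1+R\,e)\nabla v=R\big(c(x_0+\eps\,\cdot)\nabla v\big).
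\]
By \eqref{E:scale} we can fix $\eps$ so that the operator $R\,e$ has norm at most $\frac12$ on both $L^2$ and $L^2\cap X$. The Neumann series then gives $\nabla v\in X$, with $\|\nabla v\|_X\lesssim\|Du\|_{X(B'')}+\|u\|_{X(B'')}$. Covering $\overline{B'}$, we obtain the lemma with $\|u\|_{X(B'')}$ in place of $\|u\|_{L^2(B'')}$.

By the Sobolev embeddings and Lemma \ref{L:Z}(i), there is a finite chain $L^2=X_0\supset\dots\supset X_J=X$ of the allowed spaces such that, on a ball, $u,\nabla u\in X_j$ implies $u\in X_{j+1}$. Apply the estimate just proved along this chain, on shrinking balls.
\end{proof}

\subsection{A weighted $L^2$ estimate}

Let $\rho=\frac12(1-|x|^2)$. For an integer $\sigma\ge0$ let $H_\sigma=L^2(\B^n,\rho^\sigma dx)$, with inner product $\langle\cdot,\cdot\rangle_\sigma$ and norm $\|\cdot\|_\sigma$. These norms decrease as $\sigma$ grows. Let $P^\sigma$ be the orthogonal projection of $H_\sigma$ onto its closed subspace $\Oh_\sigma=\{v\in H_\sigma:Dv=0\}$.

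Fix $\sigma$, put $\lambda=\sigma+4$, and consider the operators
\[
H_\sigma\xrightarrow{\ T\ }H_{\sigma+2}\xrightarrow{\ T_1\ }H_\lambda,\qquad Tv=Dv,\qquad T_1(u_1,\dots,u_\ell)=(L_ju_k-L_ku_j)_{j<k},
\]
with their maximal domains. They are closed and densely defined. Set
\[
Y_j=-\bar L_j-\lambda\rho^{-1}(\bar L_j\rho),\qquad\nu(u)=\sum_j(\bar L_j\rho)\,u_j .
\]
The formal adjoint of $L_j$ in $H_\lambda$ is $Y_j-\bar d_j$. Test functions belong to $\Dom T^*$, and on $\Dom T^*$ we have, in the sense of distributions,
\begin{equation}\label{E:T*}
T^*u=\rho^2\Big(\sum_jY_ju_j+2\rho^{-1}\nu(u)-\sum_j\bar d_ju_j\Big).
\end{equation}

\begin{lem}\label{L:dense}
$C_c^\infty(\B^n)$ is dense in $\Dom T$ and in $\Dom T^*\cap\Dom T_1$, for the respective graph norms. Moreover $\Ran T\subset\ker T_1$, and
\begin{equation}\label{E:Cac}
\|\nabla v\|_{\sigma+2}\le2\|Dv\|_{\sigma+2}+C_\sigma\|v\|_\sigma,\qquad v\in\Dom T .
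\end{equation}
\end{lem}

\begin{proof}
Let $\chi_\eps=\chi(\rho/\eps)$, where $\chi$ is smooth, vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. Then $\rho|\nabla\chi_\eps|$ is uniformly bounded and tends to $0$ pointwise. If $A$ is one of $T,T^*,T_1$, the norm of $[A,\chi_\eps]u$ in the target space of $A$ is at most a constant times the norm of $\rho|\nabla\chi_\eps|u$ in its source space. By dominated convergence, $\chi_\eps u\to u$ in graph norm.

A compactly supported $u$ is approximated in graph norm by its mollifications $J_\eps u$. This is Friedrichs' lemma \cite[Lemma 5.2.2]{Ho}: if $b\in C^1$ and $u\in L^2$ has compact support, then $b\,\partial_iJ_\eps u-J_\eps(b\,\partial_iu)\to0$ in $L^2$.

It now suffices to check the last two claims for $v\in C_c^\infty$. We have $T_1Tv=0$ since the $L_j$ commute, and \eqref{E:Cac} follows from \eqref{E:ell} with $\phi=\rho^{1+\sigma/2}v$.
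\end{proof}

\begin{prop}\label{P:Hor}
Let $\sigma\ge100$, and let $\delta$ be small depending on $\sigma$. If $v\in H_\sigma$ and $Dv=g+g_0\,\rho^{-1}D\rho$, with $g\in H_{\sigma+1}$ and a scalar function $g_0\in H_\sigma$, then
\[
\|v-P^\sigma v\|_\sigma\le\frac3{\sqrt\sigma}\big(\|g\|_{\sigma+1}+\|g_0\|_\sigma\big).
\]
\end{prop}

\begin{proof}
Write $[u]^2=\|u\|_{\sigma+3}^2+\|\nu(u)\|_{\sigma+2}^2$. We first show that
\begin{equation}\label{E:basic}
\tfrac13\sqrt\sigma\,[u]\le\|T^*u\|_\sigma+\|T_1u\|_\lambda,\qquad u\in\Dom T^*\cap\Dom T_1 .
\end{equation}
By Lemma \ref{L:dense} we may take $u\in C_c^\infty$. Expanding the square gives
\[
\|T_1u\|_\lambda^2=\sum_j\|Du_j\|_\lambda^2-\sum_{j,k}\langle L_ku_j,L_ju_k\rangle_\lambda .
\]
The functions $L_ku_j$ and $Y_ju_j$ are $C^1$ with compact support, so one integration by parts yields
\begin{equation}\label{E:Boch}
\|T_1u\|_\lambda^2+\Big\|\sum_jY_ju_j\Big\|_\lambda^2
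=\sum_j\|Du_j\|_\lambda^2+\sum_{j,k}\big\langle([L_k,Y_j]+d_kY_j+\bar d_jL_k)u_j,u_k\big\rangle_\lambda .
\end{equation}
Here
\[
[L_k,Y_j]=-[L_k,\bar L_j]-\lambda\rho^{-1}(L_k\bar L_j\rho)+\lambda\rho^{-2}(L_k\rho)(\bar L_j\rho).
\]
The vector field $[L_k,\bar L_j]$ has coefficients $O(\delta)$. Since the rows of $c^0$ are orthonormal, the matrix $(-L_k\bar L_j\rho)$ is $I+O(\delta)$. So the last sum in \eqref{E:Boch} equals $\lambda[u]^2+E$, where
\[
|E|\le C_\sigma\delta\big(\|\nabla u\|_{\sigma+5}\|u\|_{\sigma+3}+\|u\|_{\sigma+3}^2\big)\le C'_\sigma\delta\Big(\sum_j\|Du_j\|_\lambda^2+[u]^2\Big).
\]
The second inequality uses \eqref{E:Cac} with $\sigma+3$ in place of $\sigma$. For small $\delta$, \eqref{E:Boch} is therefore at least $\frac\sigma2[u]^2$, while \eqref{E:T*} gives $\|\sum_jY_ju_j\|_\lambda\le\|T^*u\|_\sigma+3[u]$. As $\sqrt{\sigma/2}-3\ge\frac13\sqrt\sigma$, we obtain \eqref{E:basic}.

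Now let $u\in\Dom T^*$, and let $u'$ be its orthogonal projection onto $\ker T_1$. Since $u-u'\perp\Ran T$, we have $u'\in\Dom T^*$ and $T^*u'=T^*u$. The hypotheses imply $v\in\Dom T$, so
\[
|\langle v,T^*u\rangle_\sigma|=|\langle Dv,u'\rangle_{\sigma+2}|
\le\|g\|_{\sigma+1}\|u'\|_{\sigma+3}+\|g_0\|_\sigma\|\nu(u')\|_{\sigma+2}
\le\frac3{\sqrt\sigma}\big(\|g\|_{\sigma+1}+\|g_0\|_\sigma\big)\|T^*u\|_\sigma .
\]
This proves the proposition, because $\Ran T^*$ is dense in $(\ker T)^\perp=\Oh_\sigma^\perp$.
\end{proof}

\subsection{One projection for several weights}

Given an integer $K\ge1$, put
\begin{equation}\label{E:M}
M=100K^2+K,\qquad\Sigma=\{M-K,\dots,M+K\},\qquad P=P^M .
\end{equation}
Take $\delta$ so small that Proposition \ref{P:Hor} holds for all $\sigma\in\Sigma$. Its constant is then at most $3/(10K)$.

For a bounded operator $A$ on $H_M$, let $\|A\|_{\sigma\to\sigma'}$ be the best constant in $\|Au\|_{\sigma'}\le C\|u\|_\sigma$, $u\in H_M\cap H_\sigma$. The norms $\|\cdot\|_\sigma$ and $\|\cdot\|_{2M-\sigma}$ are dual under $\langle\cdot,\cdot\rangle_M$. Pairing with test functions shows that the adjoint of $A$ in $H_M$ satisfies
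\begin{equation}\label{E:dual}
\|A^*\|_{\sigma\to\sigma'}\le\|A\|_{2M-\sigma'\to2M-\sigma}.
\end{equation}

\begin{prop}\label{P:proj}
For $\sigma\in\Sigma$ and $u\in H_M\cap H_\sigma$ we have $\|Pu\|_\sigma\le2\|u\|_\sigma$. If also $Du\in H_{\sigma+1}$, then $\|u-Pu\|_\sigma\le\|Du\|_{\sigma+1}$.
\end{prop}

\begin{proof}
First let $\sigma=M+i$ with $0\le i\le K$. Suppose that $v,v_0\in H_M$ satisfy $Pv=Pv_0$ and $Dv\in H_{\sigma+1}$. Since $\Oh_{M-i}\subset\Oh_M$, the function $\rho^i(v-v_0)$ is orthogonal to $\Oh_{M-i}$ in $H_{M-i}$. Thus $P^{M-i}(\rho^iv)=P^{M-i}(\rho^iv_0)$. Apply Proposition \ref{P:Hor} in $H_{M-i}$ to $\rho^iv$, with $g=\rho^iDv$ and $g_0=i\rho^iv$. This gives
\[
\|v\|_\sigma=\|\rho^iv\|_{M-i}\le\|v_0\|_\sigma+\frac3{10K}\big(\|Dv\|_{\sigma+1}+i\|v\|_\sigma\big),
\]
and hence $\|v\|_\sigma\le2\|v_0\|_\sigma+\|Dv\|_{\sigma+1}$. The two claims are the cases $(v,v_0)=(Pu,u)$ and $(v,v_0)=(u-Pu,0)$.

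For $\sigma<M$, the first claim follows from \eqref{E:dual} and $P=P^*$. Since $P$ fixes $\Oh_\sigma$, we have $u-Pu=(1-P)(u-P^\sigma u)$. So $\|u-Pu\|_\sigma\le3\|u-P^\sigma u\|_\sigma\le\|Du\|_{\sigma+1}$ by Proposition \ref{P:Hor}.
\end{proof}

\section{The Projection with Parameters}\label{S:Key}

\begin{thm}[The key estimate]\label{T:key}
Let $1<\alpha<\infty$ and $0<\beta<\infty$. There is $\delta>0$ with the following property. Suppose that $D_s=(c^0+a(x,s))\nabla_x$ satisfies \eqref{E:D} for every $s\in\B^q$, and that $\sup_x\|a(x,\cdot)\|_{\Co^\beta(\B^q)}<\infty$. Then there is $f:\B^n\times\B^q\to\C^m$ such that
\[
D_sf(\cdot,s)=0,\qquad f\in\Co^{\alpha+1,\beta},\qquad\nabla_xf\in\Co^{\alpha,\beta-},
\]
and the map $x\mapsto(\tau,\overline{f(x,s)})$ has invertible differential at $x=0$.
\end{thm}

Fix an integer $K>\beta$, and take $M$, $\Sigma$ and $\delta$ as in \eqref{E:M} and the sentence after it. Let $P_s$ be the projection $P$ associated with $D_s$. All the $P_s$ are self-adjoint on the same Hilbert space $H_M$.

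In this section $\nabla$ acts in $x$ and differences act in $s$. A difference $\Delta_h^k$ at $s$ is considered only when $s,s+kh\in\B^q$, and constants are uniform in $s$ and $h$. Put $\eta=|h|^{\beta/K}$. By \eqref{E:eta}, $|\Delta_h^ja|\lesssim\eta^j$ for $1\le j\le K$. By \eqref{E:Cac}, $P_su\in W^{1,2}_{\rm loc}$ for $u\in H_M$. Applying \eqref{E:Leib} to $D_sP_su=0$ therefore gives the almost everywhere bound
\begin{equation}\label{E:DQ}
|D_s(\Delta_h^kP_s)u|\lesssim\sum_{j=1}^k\eta^j\,\big|\nabla(\Delta_h^{k-j}P_{s+jh})u\big|,\qquad0\le k\le K .
\end{equation}

\subsection{Differences of the projection}

\begin{prop}\label{P:diff}
If $0\le k\le K$ and $\sigma,\sigma+k\in\Sigma$, then for $u\in H_M\cap H_\sigma$,
\[
\|(\Delta_h^kP_s)u\|_{\sigma+k}+\|\nabla(\Delta_h^kP_s)u\|_{\sigma+k+2}\lesssim\eta^k\|u\|_\sigma .
\]
\end{prop}

\begin{proof}
For $k=0$ this is Proposition \ref{P:proj} together with \eqref{E:Cac}. Let $k\ge1$, assume the result for all smaller orders, and put $Q=\Delta_h^kP_s$. For $j\ge1$ we have $\sigma+(k-j)+2\le\sigma+k+1$. So \eqref{E:DQ} and the induction hypothesis give
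\begin{equation}\label{E:DQ2}
\|D_sQu\|_{\sigma+k+1}\lesssim\eta^k\|u\|_\sigma .
\end{equation}
By Proposition \ref{P:proj}, $Qu\in H_M\cap H_\sigma$ and
\begin{equation}\label{E:half}
\|(1-P_s)Q\|_{\sigma\to\sigma+k}\lesssim\eta^k\qquad\text{whenever }\sigma,\sigma+k\in\Sigma .
\end{equation}
Replacing $(s,h)$ by $(s+kh,-h)$ multiplies $Q$ by $(-1)^k$, so \eqref{E:half} also holds for $(1-P_{s+kh})Q$. Since $\Sigma$ is symmetric about $M$, \eqref{E:dual} shows that it holds for the adjoint $Q(1-P_{s+kh})$ as well.

Now apply \eqref{E:Leib} to $P_s=P_sP_s$. The terms $j=0$ and $j=k$ are $P_sQ$ and $QP_{s+kh}$. Rearranging, we get
\[
Q=(1-P_s)Q+Q(1-P_{s+kh})-\sum_{j=1}^{k-1}\binom kj(\Delta_h^jP_s)(\Delta_h^{k-j}P_{s+jh}).
\]
We have just bounded the first two terms. By induction, the $j$-th product has norm $\lesssim\eta^j\eta^{k-j}$ along $\sigma\to\sigma+k-j\to\sigma+k$. Hence $\|Q\|_{\sigma\to\sigma+k}\lesssim\eta^k$. The bound for $\nabla Qu$ follows from this, \eqref{E:DQ2} and \eqref{E:Cac}.
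\end{proof}

\subsection{Proof of the key estimate}

\begin{proof}[Proof of Theorem \ref{T:key}]
Define $f(\cdot,s)=f_s=P_s\bar w$, componentwise. Then $D_sf_s=0$. Let $B'\Subset B''\Subset\B^n$ be arbitrary balls.

\emph{Regularity in $x$.} Since $c^0\nabla\bar w=0$, we have $\|D_s\bar w\|_{\Co^\alpha}\lesssim\delta$. Proposition \ref{P:proj} gives $\|f_s-\bar w\|_M\lesssim\delta$. Lemma \ref{L:int} with $X=\Co^\alpha$ then gives
\begin{equation}\label{E:close}
\|f_s-\bar w\|_{\Co^{\alpha+1}(B')}\lesssim\delta,
\end{equation}
with a constant independent of $a$. For small $\delta$, the differential of $(\tau,\bar f_s)$ at $0$ is thus close to the identity.

\emph{Regularity in $s$.} For $2\le p<\infty$, Lemma \ref{L:int}, \eqref{E:DQ} and Proposition \ref{P:diff} with $\sigma=M$ give
\[
\|\Delta_h^kf_s\|_{W^{1,p}(B')}\lesssim\sum_{j=1}^k\eta^j\|\nabla\Delta_h^{k-j}f_{s+jh}\|_{L^p(B'')}+\eta^k .
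\]
As the balls are arbitrary, induction on $k$ yields
\begin{equation}\label{E:W1p}
\|\Delta_h^kf_s\|_{W^{1,p}(B')}\lesssim\eta^k,\qquad0\le k\le K .
\end{equation}
Taking $p>n$, we get $|\Delta_h^kf_s|\lesssim\eta^k$ on $B'$. The case $k=1$ gives continuity in $s$. The case $k=K$, where $\eta^K=|h|^\beta$, combines with \eqref{E:close} to give $f\in\Co^{\alpha+1,\beta}$.

Finally, on $B'$ one has $\|g\|_{L^\infty}\lesssim\|g\|_{L^p}^{p/(p+n)}\|g\|_{C^1}^{n/(p+n)}$. Indeed, $|g|\ge\frac12\|g\|_{L^\infty}$ within distance $\|g\|_{L^\infty}/(2\|g\|_{C^1})$ of a maximum point. Apply this to $g=\Delta_h^k\nabla f_s$. By \eqref{E:close} and \eqref{E:W1p}, $|\Delta_h^k\nabla f_s|\lesssim\eta^{kp/(p+n)}$ on $B'$. So $\nabla f\in\Co^{\alpha,\beta p/(p+n)}$ for every finite $p\ge2$.
\end{proof}

\section{The Complex Frobenius Theorem: Full Statement and Proof}\label{S:Pf}

The addition map $\Se\oplus\bar\Se\to\C T\Mf$ has constant rank. Its image is $\Se+\bar\Se$ and its kernel is isomorphic to $\Se\cap\bar\Se$. By Cramer's rule, both bundles are therefore at least as regular as $\Se$. So one can always take $\beta=\gamma=\alpha$ in the next theorem, and it implies Theorems \ref{T:main} and \ref{T:t}. It also contains \cite[Theorems 6.1 and 6.2]{Yao}, apart from the classical case $\alpha=\infty$, which is quoted there from \cite{Ni}.

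\begin{thm}\label{T:full}
Let $1<\alpha<\infty$ and $\alpha\le\beta,\gamma\le\kappa-1\le\infty$. Let $\Se$ be a $\Co^\alpha$ complex Frobenius structure on a $\Co^\kappa$ manifold $\Mf$, with $\Se+\bar\Se\in\Co^\beta$ and $\Se\cap\bar\Se\in\Co^\gamma$. Every $p_0\in\Mf$ has a neighborhood $U$ and a $\Co^\alpha$ diffeomorphism $F$ from $U$ onto a product of balls in $\R^r_t\times\C^m_z\times\R^q_s$ with the following properties, where $\Phi=F^{-1}$.
\begin{enumerate}[label=(\arabic*),nosep]
\item $F(p_0)=0$ and $F$ represents $\Se$.
\item $F'\in\Co^\kappa$, $F''\in\Co^\alpha$ and $F'''\in\Co^\beta$.
\item In the variables $((t,z),s)$, $\Phi\in\Co^{\alpha+1,\alpha}$ and $\partial_t\Phi,\partial_z\Phi,\partial_{\bar z}\Phi\in\Co^{\alpha,\alpha-}$.
\item $F^*\partial_{z^k}\in\Co^{\alpha-}$ and $F^*\partial_{t^j}\in\Co^\gamma$ for all $j,k$.
\item In the variables $(t,z,s)$, $\Phi\in\Co^{\gamma+1,\alpha+1,\alpha}$ and $\partial_t\Phi\in\Co^{\gamma,\min(\gamma,\alpha+1),\alpha}$.
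\end{enumerate}
\end{thm}

\begin{proof}
We shrink neighborhoods without comment. Choose a real basis of $\Se_{p_0}\cap\bar\Se_{p_0}$ and complete it to a basis of $\Se_{p_0}$. The $r$ real vectors and the real and imaginary parts of the other $m$ are linearly independent. So we may work in a $\Co^\kappa$ chart $(x,y)=(\tau,w,y)\in\R^r\times\C^m\times\R^q$, centered at $p_0$, in which $\Se_0$ is spanned by $\partial_\tau,\partial_w$.

\emph{Flattening the leaves.} By Lemma \ref{L:basis}, the basis $X_1,\dots,X_n$ of $\Se+\bar\Se$ dual to $x$ satisfies the hypotheses of Proposition \ref{P:Fro}. Let $\Psi$ be the resulting $\Co^\beta$ diffeomorphism. Let $Z_1,\dots,Z_\ell$ be the commuting $\Co^\alpha$ basis of $\Se$ dual to $(\tau,w/\sqrt2)$. Then $Z_j=\sum_i\tilde c_{ji}X_i$, where $\tilde c_{ji}=Z_jx^i\in\Co^\alpha$ and $\tilde c(0)=c^0$. Put
\[
c=\tilde c\circ\Psi\in\Co^\alpha,\qquad L_j=\sum_ic_{ji}(x,s)\,\partial_{x^i}.
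\]
The chain rule gives $L_j(u\circ\Psi)=(Z_ju)\circ\Psi$ for $u\in C^1$. Hence $L_jc_{ki}-L_kc_{ji}=([Z_j,Z_k]x^i)\circ\Psi=0$, so the $L_j$ commute.

Dividing the coordinates $(x,y)$ by a small $\eps$ replaces $c$ by $c(\eps\,\cdot)$. By \eqref{E:scale}, we may thus assume that Theorem \ref{T:key} applies with both exponents equal to $\alpha$. Let $f$ be the function it provides. After subtracting a constant, $f(0,0)=0$.

\emph{The chart.} Define
\[
g=(\tau,\bar f),\qquad G(x,s)=(g(x,s),s),\qquad F=G\circ\Psi^{-1}.
\]
Since $\partial_xg(0,0)$ is invertible, Lemma \ref{L:Z}(iii),(iv) shows that $G$ and $F$ are $\Co^\alpha$ diffeomorphisms near $0$. We have $F'=\tau$, and $F'''$ consists of components of $\Psi^{-1}$. This proves (2). As $L_jf=0$ and $L_js=0$, the bundle $\Se$ is annihilated by $F^*d\bar z$ and $F^*ds$. Comparing ranks proves (1).

\emph{The coordinate vector fields.} Let $\xi$ denote the real coordinates of $(t,z)$. Then
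\[
\partial_\xi\Phi=E\circ G^{-1},\qquad E=\partial_x\Psi\,(\partial_xg)^{-1}\in\Co^{\alpha,\alpha-}\subset\Co^{\alpha-}.
\]
The map $G^{-1}$ is $\Co^\alpha$ and preserves $s$. Apply Lemma \ref{L:Z}(iv) once with $s$ fixed and once in all variables. This gives $\partial_\xi\Phi\in\Co^{\alpha,\alpha-}$, which together with $\Phi\in\Co^\alpha$ proves (3). It follows that $F^*\partial_\xi=(\partial_\xi\Phi)\circ F\in\Co^{\alpha-}$.

By (1), the fields $V_j=F^*\partial_{t^j}$ span $\Se\cap\bar\Se$. Since $F'=\tau$, they satisfy $V_j\tau^i=\delta_{ij}$. So they are $\Co^\gamma$ by Lemma \ref{L:basis}, which completes (4).

Lastly, $\partial_{t^j}\Phi=V_j\circ\Phi$. If $\Phi$ is uniformly $\Co^\mu$ in one group of variables, with $\mu>1$, then $\partial_t\Phi$ is uniformly $\Co^{\min(\gamma,\mu)}$ in that group. Starting from (3), use this once in $z$, once in $s$, and repeatedly in $t$. This gives (5).
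\end{proof}

\section{The Sharpness of the Exponents}\label{S:Sharp}

We use one test throughout. For a function $I$ of one variable,
\begin{equation}\label{E:test}
I\in\Co^\gamma\text{ near }0\quad\text{and}\quad I(\theta)=0\text{ for }\theta\le0\qquad\Longrightarrow\qquad I(\theta)=O(\theta^\gamma)\text{ as }\theta\to0^+ .
\end{equation}
This holds because $I(\theta)=(\Delta_\theta^KI)((1-K)\theta)$ for $\theta>0$.

\subsection{Sharpness of $F'''$}

\begin{proof}[Proof of Theorem \ref{T:sharp}(i)]
We use the example of \cite[Section 7.1]{Yao}: let $\Se$ be spanned by $\partial_u+\theta_+^\alpha\partial_\theta$ on $\R^2_{u,\theta}$. If $F$ represents $\Se$ near $0$, then $g=F'''$ satisfies $g_u=-\theta_+^\alpha g_\theta$. Since $dg\ne0$, we have $g_\theta(0,0)\ne0$. For small fixed $u_0>0$,
\[
I(\theta):=g(0,\theta)-g(u_0,\theta)=\theta_+^\alpha\int_0^{u_0}g_\theta(u,\theta)\,du,
\]
and the integral has a nonzero limit as $\theta\to0$. By \eqref{E:test}, $g\notin\Co^{\alpha+\eps}$.
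\end{proof}

\subsection{Sharpness of $F''$ and $F^*\partial_z$}

Yao traced the loss in $F^*\partial_z$ to the unboundedness of singular integrals on $L^\infty$. We use the same mechanism, through the classical example $w\log|w|$. The shortcut is to write down a first integral and read the structure off from it.

\begin{proof}[Proof of Theorem \ref{T:sharp}(ii)]
Near $0\in\C_w\times\R_\theta$, put $R=|w|^2+\theta^2$ and
\[
f=w\,(1+\theta_+^\alpha\log R),\qquad\text{so that}\qquad
f_{\bar w}=\theta_+^\alpha\frac{w^2}R,\qquad f_w=1+\theta_+^\alpha\Big(\log R+\frac{|w|^2}R\Big).
\]
Terms containing $\theta_+^\alpha$ are zero for $\theta\le0$. On a small ball, $|f_w-1|+|f_{\bar w}|\le\frac14$. There we set $\mu=f_{\bar w}/f_w$.

\emph{The coefficient $\mu$ is $\Co^\alpha$.} For $\theta>0$ and every $k\ge0$, homogeneity gives $|\nabla^kf_{\bar w}|\lesssim\theta^{\alpha-k}$ and $|\nabla^k(f_w-1)|\lesssim\theta^{\alpha-k}|\log\theta|\lesssim\theta^{-k}$, where $\nabla$ acts in all variables. Hence $|\nabla^k\mu|\lesssim\theta^{\alpha-k}$. Let $K>\alpha$. At a point with $\theta\le2K|h|$, the case $k=0$ gives $|\Delta_h^K\mu|\lesssim|h|^\alpha$. At any other point, the case $k=K$ gives the same bound.

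Multiply $\mu$ by a cutoff equal to $1$ near $0$, so that it is defined on $\R^3$ with $|\mu|<1$. Then $Z=\partial_{\bar w}-\mu\partial_w$ spans a $\Co^\alpha$ complex Frobenius structure $\Se$, with $\Se+\bar\Se$ spanned by $\partial_w,\partial_{\bar w}$. Near $0$ we have $Zf=0$.

Let a $C^1$ chart $F$ represent $\Se$ near $0$, and put $g=\overline{F''}$. Then $Zg=0$ and $F^*\partial_z=Z/(Z\bar g)$. As in \cite[Section 7.2]{Yao}, computing $Z\bar g$ gives
\begin{equation}\label{E:ddz}
g_{\bar w}=\mu g_w,\qquad g_w\ne0,\qquad F^*\partial_z=\frac Z{(1-|\mu|^2)\,\overline{g_w}} .
\end{equation}

\emph{The function $F''$ is not $\Co^{\alpha+\eps}$.} For a test function $\phi(w)$ supported near $0$, let
\[
I(\theta)=-\int_\C g(\cdot,\theta)\,\phi_{\bar w}=\int_\C(\mu g_w)(\cdot,\theta)\,\phi .
\]
This vanishes for $\theta\le0$. By dominated convergence, $\theta^{-\alpha}I(\theta)\to\int(w/\bar w)\,g_w(w,0)\,\phi$ as $\theta\to0^+$. The limit is nonzero for a suitable $\phi$, so \eqref{E:test} shows that $g\notin\Co^{\alpha+\eps}$.

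\emph{The field $F^*\partial_z$ is not $\Co^\alpha$.} Suppose that it is. Then $g_w\in\Co^\alpha$ by \eqref{E:ddz}. For small $\theta$, the map $f(\cdot,\theta)$ is a diffeomorphism on a fixed disc about $0$. It fixes $0$ and acts on each circle about $0$ by a dilation. Write $g(\cdot,\theta)=H_\theta\circ f(\cdot,\theta)$. Since $Zg=Zf=0$ and $Z\bar f\ne0$, the $C^1$ function $H_\theta$ is holomorphic, and $g_w/f_w=H_\theta'\circ f$. For a small fixed $r_0>0$, the mean value property of $H_\theta'$ gives
\[
\frac{g_w}{f_w}(0,\theta)=\frac1{2\pi r_0}\int_{|w|=r_0}\frac{g_w}{f_w}(w,\theta)\,|dw| .
\]
The right side is $\Co^\alpha$ in $\theta$, because $f_w$ is $\Co^\alpha$ away from $w=0$. As $g_w$ is $\Co^\alpha$ and does not vanish, $f_w(0,\cdot)$ is $\Co^\alpha$ too. But $f_w(0,\theta)-1=2\theta_+^\alpha\log|\theta|$, which contradicts \eqref{E:test}.
\end{proof}

\end{document}
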